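\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newtheorem{mainquestion}[theorem]{Main Question}
\theoremstyle{definition}
\newtheorem{maindefinition}[theorem]{Main Definition}

\newcommand{\nec}{\mathop{\Box}}
\newcommand{\pos}{\mathop{\Diamond}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\QS}{\mathsf{QS4.2}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{The first-order modal logic of forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Read $\nec\varphi$ as saying that $\varphi$ holds in every forcing extension.
Hamkins and L\"owe showed that the $\ZFC$-provable propositional laws of this
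modality are those of $\mathsf{S4.2}$. We determine the laws with quantifiers.
If $\ZFC$ is $\Sigma_1$-sound, then the $\ZFC$-provable principles of forcing in
first-order modal logic without identity are exactly the theorems of $\QS$. This
is the opposite of the situation for provability, where Vardanyan showed that no
axiomatization exists. The proof maps the forcing extensions of $L$ onto any
definable rooted Kripke frame in which every set of worlds has an upper bound. We
also determine the principles valid in forcing extensions of $L$ satisfying the
Maximality Principle, and those valid when the quantifiers range over ordinals.
For collapse forcing, in contrast, the first-order principles valid in $L$ are
not even arithmetical.
\end{abstract}

\maketitle

\section{Introduction}

Which laws govern the interaction of forcing with the quantifiers? Each set can
be made countable by forcing, yet no forcing makes every set countable. Forcing
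creates new objects as well as new truths, and a language that describes this
must be able to quantify into the scope of ``in every forcing extension.''

The forcing interpretation of modal logic is due to Hamkins \cite{H}. Hamkins and
L\"owe \cite{HL}, taking Solovay's theorem on provability \cite{S} as their model,
proved that its $\ZFC$-provable propositional principles form the logic
$\mathsf{S4.2}$. In provability logic, the question that came after Solovay's
theorem was whether it extends to quantifiers, and it does not. Artemov \cite{A}
showed that the always true first-order principles of provability are not
arithmetical, and Vardanyan \cite{V} showed that the always provable ones form a
$\Pi^0_2$-complete set. So neither can be axiomatized. We answer the
corresponding question for forcing, and the answer is positive.

A \emph{modal formula} is built from atomic formulas $P(x_1,\ldots,x_n)$, where
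$n\geq 0$, using $\neg$, $\wedge$, $\forall$ and $\nec$. There are countably many
predicate letters of each arity, and $\pos$ abbreviates $\neg\nec\neg$. As is
customary in quantified provability logic, there is no identity symbol. We add one
in Section~\ref{S:identity}. An \emph{interpretation} assigns to each $n$-ary
letter $P$ a formula $P^*(x_1,\ldots,x_n)$ of set theory with no other free
variables. It extends to all modal formulas by commuting with the connectives and
quantifiers and by letting $(\nec\psi)^*(\vec x)$ assert that every partial order
forces $\psi^*(\check x_1,\ldots,\check x_n)$. Thus a quantifier under $\nec$
ranges over all the sets of the extension.

\begin{maindefinition}
A modal sentence $\varphi$ is a \emph{valid first-order principle of forcing} in a
model $W$ if $W\models\varphi^*$ for every interpretation. It is a
\emph{$\ZFC$-provable first-order principle of forcing} if $\ZFC\vdash\varphi^*$
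for every interpretation.
\end{maindefinition}

\begin{mainquestion}\label{Q:main}
Can the first-order principles of forcing be axiomatized, and if so, by which
axioms?
\end{mainquestion}

The least possible answer is $\QS$. Its axioms are all instances, in the modal
language, of the axioms of classical predicate logic and of
$$\begin{array}{rl}
\mathrm{K}&\nec(\varphi\to\psi)\to(\nec\varphi\to\nec\psi)\\
\mathrm{T}&\nec\varphi\to\varphi\\
4&\nec\varphi\to\nec\nec\varphi\\
.2&\pos\nec\varphi\to\nec\pos\varphi,
\end{array}$$
and its rules are modus ponens, generalization and necessitation.

\begin{theorem}\label{T:sound}
If $\QS\vdash\psi(\vec x)$, then $\ZFC\vdash\forall\vec x\,\psi^*(\vec x)$ for
every interpretation. The same holds if the formulas $P^*$ contain parameters.
\end{theorem}

\begin{proof}
The classical axioms and rules are sound, and so is K. Trivial forcing gives T,
two-step iteration gives 4, and product forcing gives .2, exactly as in \cite{HL}.
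The values of the free variables lie in the ground model and are carried along
unchanged. Necessitation is sound because every theorem of $\ZFC$ is provably
forced by every partial order.
\end{proof}

Two natural candidates for further axioms are the Barcan formula and a principle
expressing the existence of a last world:
$$\begin{array}{rl}
\mathrm{BF}&\forall x\nec P(x)\to\nec\forall x\,P(x)\\
\mathrm{Top}&\nec\forall x\pos\nec P(x)\to\pos\forall x\,P(x).
\end{array}$$

\begin{observation}
$\mathrm{BF}$ is invalid in $L$, and $\mathrm{Top}$ is invalid in every model of
$\ZFC$.
\end{observation}

\begin{proof}
For BF, let $P^*(x)$ say that $x$ is constructible. For Top, let it say that $x$
is countable.
\end{proof}

The failure of Top shows where the difficulty lies. The completeness proofs in
\cite{HL,HLL} attach the worlds of a \emph{finite} Kripke frame to forcing
extensions, and Top holds on every finite directed frame. So we must use infinite
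frames. But a single forcing can make infinitely many moves at once, and the
resulting extension must also be attached to a world. Already the frame
$(\omega,\leq)$ cannot be simulated in this way. We shall see that the absence of
upper bounds is the only obstruction, and that compactness removes it. We must
also match the sets of each extension with the objects of its world, in a way that
further forcing does not disturb.

The closest earlier work is \cite{HL}, from which we take the idea of a button, and
the sequel by Hamkins, Leibman and L\"owe \cite{HLL}, which introduced control
statements indexed by all the ordinals. Hamkins and Linnebo \cite{HLi} study
forcing as a potentialist system with growing domains. The completeness theorems
in these three papers concern propositional modal formulas, into which
set-theoretic assertions, possibly with parameters, are substituted. On the modal
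side we use the Kripke completeness of $\QS$, due to Corsi and Ghilardi \cite{CG}.
The recent preprints \cite{ChG,JTV} relate modal logic to forcing through other
interpretations of the modalities.

Section~\ref{S:main} answers Question~\ref{Q:main}. Section~\ref{S:fixed} treats
forcing over a fixed model, with and without parameters. Section~\ref{S:identity}
treats quantification over ordinals and identity. Section~\ref{S:classes} shows
that for collapse forcing and for c.c.c.\ forcing the quantifiers do produce new
laws. We assume only basic facts about forcing, as found in \cite{J}.

\section{The Main Theorem}\label{S:main}

We say that $\ZFC$ is \emph{$\Sigma_1$-sound} if every $\Sigma_1$ sentence of
arithmetic that it proves is true. Observation~\ref{O:optimal} shows that this
hypothesis cannot be weakened.

\begin{maintheorem}\label{T:main}
If $\ZFC$ is $\Sigma_1$-sound, then the $\ZFC$-provable first-order principles of
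forcing are exactly the sentences provable in $\QS$.
\end{maintheorem}

The proof takes five lemmas, all proved in $\ZFC$. A set of sentences is
\emph{consistent} if $\QS$ refutes no finite conjunction of its members. A
\emph{Kripke model} consists of a preorder $(F,\leq)$ of worlds with a least
element, called the root, nonempty domains $D_w$ with $D_v\subseteq D_w$ whenever
$v\leq w$, and a relation on $D_w$ for each world $w$ and predicate letter. At $w$,
the quantifiers range over $D_w$, and $\nec$ ranges over the worlds $v\geq w$. The
model is \emph{directed} if any two worlds have an upper bound. We include a proof
of the first lemma for the reader's convenience.

\begin{sublemma}[Corsi and Ghilardi \cite{CG}]\label{L:kripke}
Every consistent set $\Sigma$ of sentences is true at the root of a countable
directed Kripke model.
\end{sublemma}

\begin{proof}
We use constant symbols, which are treated in derivations as free variables. A
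\emph{theory on $D$} is a maximal consistent set of sentences with constants from
$D$ that has a witness in $D$ for each of its existential sentences. By Henkin's
construction, a consistent set of sentences with constants from $D_0$ extends to a
theory on any countable $D\supseteq D_0$ with $D\setminus D_0$ infinite. For a
theory $\Gamma$, let $\Gamma^\Box$ be the set of its members of the form
$\nec\psi$. If $\pos\varphi\in\Gamma$, then $\Gamma^\Box\cup\{\varphi\}$ is
consistent. Indeed, if $\delta$ is a conjunction of members of $\Gamma^\Box$, then
a proof of $\delta\to\neg\varphi$ yields a proof of $\delta\to\nec\neg\varphi$ by
necessitation and axiom 4.

The worlds are the pairs $(n,t)$ with $n\in\omega$ and $t\in\omega^{<\omega}$. Put
$(m,s)\leq(n,t)$ if $m<n$, or if $m=n$ and $s$ is an initial segment of $t$. This
order is directed. Give each world its own countably infinite supply of constants,
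and let $D_w$ be the union of the supplies of the worlds $v\leq w$. We choose
theories $\Gamma_w$ on $D_w$ such that $\Gamma_v^\Box\subseteq\Gamma_w$ whenever
$v\leq w$. Let $\Gamma_{(0,\emptyset)}$ extend $\Sigma$. Given $\Gamma_{(n,t)}$,
list as $\varphi_0,\varphi_1,\ldots$ the sentences $\varphi$ with
$\pos\varphi\in\Gamma_{(n,t)}$, and let $\Gamma_{(n,t\cat k)}$ extend
$\Gamma_{(n,t)}^\Box\cup\{\varphi_k\}$. Finally, let $\Gamma_{(n+1,\emptyset)}$
extend $\bigcup_t\Gamma^\Box_{(n,t)}$.

We must check that this union is consistent. Fix $n$ and drop it from the
notation. It suffices to consider a finite tree $U\subseteq\omega^{<\omega}$ and
one sentence $\nec\alpha_t\in\Gamma_t$ for each $t\in U$. Let $\psi_t$ be the
conjunction of the $\alpha_s$ for $s\in U$ extending $t$, including $t$ itself.
Obtain $\chi_t$ from $\nec\psi_t$ by existentially quantifying out the constants
that are not in $D_t$. We show that $\pos\chi_t\in\Gamma_t$, by induction from the
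leaves down.

Let $s_1,\ldots,s_k$ be the children of $t$ in $U$, where $k\geq0$. Obtain
$\eta_j$ from $\chi_{s_j}$ by existentially quantifying out the remaining
constants not in $D_t$. By induction, $\pos\eta_j\in\Gamma_{s_j}$. Hence
$\nec\neg\eta_j\notin\Gamma_t$, that is, $\pos\eta_j\in\Gamma_t$. Now $\QS$ proves
$$\exists\vec y\nec\psi\to\nec\exists\vec y\nec\psi
\qquad\text{and}\qquad
\pos\nec\beta\wedge\pos\nec\gamma\to\pos\nec(\beta\wedge\gamma),$$
the first by 4 and the second by 4 and .2. By the first,
$\pos\nec\eta_j\in\Gamma_t$ for each $j$. By the second,
$\pos(\nec\alpha_t\wedge\eta_1\wedge\cdots\wedge\eta_k)\in\Gamma_t$. The constants
quantified out in different $\eta_j$ come from disjoint supplies, so the
conjunction implies $\chi_t$. This completes the induction. If
$\nec\psi_\emptyset$ were refutable, then $\nec\neg\chi_\emptyset$ would be a
theorem, contrary to $\pos\chi_\emptyset\in\Gamma_\emptyset$. So the union is
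consistent.

Declare an atomic sentence true at $w$ if it belongs to $\Gamma_w$. The usual
induction extends this equivalence to all sentences with constants from $D_w$.
\end{proof}

Fix a consistent set $\Sigma$ of sentences. The next two constructions take place
in $L[\Sigma]$, and all choices are made using its canonical well-order. Their
results are therefore the same in every forcing extension.

\begin{sublemma}\label{L:chain}
There is a Kripke model $K$, possibly a proper class, definable in $L[\Sigma]$
from $\Sigma$, such that $\Sigma$ is true at the root and every set of worlds has
an upper bound.
\end{sublemma}

\begin{proof}
Let $K_0$ be given by Lemma~\ref{L:kripke}. Regard it as a first-order structure
with a sort of worlds and a sort of objects, with a constant for the root, and
with the relations $v\leq w$, $d\in D_w$ and ``$P(\vec d)$ holds at $w$.'' Being a
directed Kripke model is a first-order property of this structure, and the truth
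of each modal formula at a world is first-order definable. By directedness and
compactness, any such structure $K_\alpha$ has an elementary extension
$K_{\alpha+1}$ containing a world above all the worlds of $K_\alpha$. Take unions
at limit stages, and let $K$ be the union of the whole chain. Every set of worlds
of $K$ lies in some $K_\alpha$, and $\Sigma$ remains true at the root by the
elementary chain theorem.
\end{proof}

We shall have one button for each ordinal, and the next lemma says which world to
attach to each set of pushed buttons. Some sets of ordinals are anticipated by a
plan, which sends them to a prescribed world. All the others are sent to an upper
bound of everything considered so far.

\begin{sublemma}\label{L:label}
Let $(F,\leq)$ be a preorder definable in $L[\Sigma]$, with a least element $u_0$,
in which every set has an upper bound. There is a definable map $\ell$ from sets
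of ordinals to $F$, absolute to forcing extensions, such that for all sets of
ordinals $A$ and $A'$, whether or not they lie in $L[\Sigma]$:
\begin{enumerate}
\item $\ell(\emptyset)=u_0$.
\item If $A\subseteq A'$, then $\ell(A)\leq\ell(A')$.
\item If $w\geq\ell(A)$, then $\ell(A\cup\{i\})=w$ for unboundedly many ordinals
$i$.
\end{enumerate}
\end{sublemma}

\begin{proof}
In $L[\Sigma]$, list along the ordinals all pairs $(B,w)$ with $B$ a set of
ordinals and $w\in F$, so that each pair occurs at unboundedly many even indices
and at unboundedly many odd indices. Write $\gamma(A)$ for the least ordinal
$\gamma$ with $A\subseteq\gamma$. We define $u_i,w_i\in F$ and $B_i\subseteq i$ by
recursion on $i$, and we put
$$\ell(A)=\begin{cases}
w_i&\text{if $A$ has a largest element $i$ and $A\cap i\subseteq B_i$,}\\
u_{\gamma(A)}&\text{otherwise.}
\end{cases}$$
At stage $i>0$, first let $u_i$ be an upper bound of $\{u_j,w_j\mid j<i\}$. At any
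stage $i$, the value $\ell(A)$ is then determined for every $A\subseteq i$, and
\begin{equation}\label{E:bound}
\ell(A)\leq u_i\quad\text{for all }A\subseteq i.
\end{equation}
If the $i$th pair $(B,w)$ on the list has $B\subseteq i$ and $\ell(B)\leq w$, put
$(B_i,w_i)=(B,w)$. Otherwise make the \emph{default} choice $(B_i,w_i)=(i,u_i)$.
In both cases $\ell(B_i)\leq w_i$.

Statement (1) is immediate. We prove (2) by induction on $\gamma(A')$. If
$\ell(A')$ is given by the second clause, apply \eqref{E:bound}. Otherwise $A'$
has a largest element $i$, with $A'\cap i\subseteq B_i$ and $\ell(A')=w_i$. If
$i\in A$, then $\ell(A)=w_i$ as well. If $i\notin A$, then $A\subseteq B_i$. Since
$\gamma(B_i)\leq i<\gamma(A')$, the induction hypothesis gives
$\ell(A)\leq\ell(B_i)\leq w_i$.

For (3), we first find $B\in L[\Sigma]$ with $A\subseteq B$ and $\ell(B)=\ell(A)$.
If $\ell(A)=w_j$ by the first clause, take $B=B_j\cup\{j\}$. If the second clause
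applies to $A$, take $B=\gamma(A)$. The second clause applies to this $B$ too,
since either $B$ has no largest element, or its largest element $j$ is that of $A$
and $A\cap j\not\subseteq B_j$. Now let $w\geq\ell(A)$, and let $i\geq\gamma(B)$
be any index at which $(B,w)$ is listed. Then $(B_i,w_i)=(B,w)$ and
$A\subseteq B_i\subseteq i$, so $\ell(A\cup\{i\})=w$.
\end{proof}

We turn to forcing. Following \cite{HL}, call a model $M$ of $\ZFC$
\emph{absolutely definable} if a single formula defines $M$ in $M$ and in each of
its forcing extensions. If the formula uses a parameter from $M$, we say that $M$
is absolutely definable from that parameter. Any model of $V=L$ is absolutely
definable. Fix such an $M$, possibly with a parameter, and assume $\Sigma\in M$.
In the next two lemmas, $V$ ranges over the forcing extensions of $M$, including
$M$ itself.

Let $\theta_i=\beth_{\omega\cdot(i+1)}$ and $\kappa_i=\theta_i^{++}$, both computed
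in $M$. Each $\theta_i$ is a strong limit cardinal of $M$, and
$\kappa_j<\theta_i$ for $j<i$. For a set or class $z$, let $A_z$ be the collection
of those $i$ for which some element of $z$ is a surjection from an ordinal below
$\kappa_i$ onto $\kappa_i$. For a set $z$, this is a set of ordinals, and it is the
same in every $V$ containing $z$. The class $A_V$ consists of those $i$ for which
$\kappa_i$ is not a cardinal in $V$. These are our buttons. We need to control them
only far above the forcing already performed, which makes the next lemma easy.

\begin{sublemma}\label{L:buttons}
$A_M=\emptyset$, and each $A_V$ is a set. For every sufficiently large $i$, there
is a forcing extension $V'$ of $V$ with $A_{V'}=A_V\cup\{i\}$.
\end{sublemma}

\begin{proof}
Let $V$ be an extension of $M$ by a partial order of size less than $\theta_i$.
Then all $M$-cardinals from $\theta_i$ upward are preserved, so $A_V\subseteq i$.
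Also $\theta_{i+1}$ is still a strong limit cardinal. Force over $V$ with
$\Coll(\theta_i^+,\kappa_i)$. This collapses $\kappa_i$. It adds no new
$\theta_i$-sequences, so it does not affect whether $\kappa_j$ is a cardinal for
$j<i$. It has size less than $\theta_{i+1}$, so it preserves $\kappa_j$ for $j>i$.
\end{proof}

Apply Lemma~\ref{L:label} to the worlds of $K$, and let $w(V)=\ell(A_V)$. By
Lemmas \ref{L:label} and~\ref{L:buttons},
\begin{equation}\label{E:morphism}
\parbox{.85\textwidth}{$w(M)$ is the root of $K$, and the worlds $w(V')$, for $V'$
a forcing extension of $V$, are exactly the worlds $w\geq w(V)$.}
\end{equation}
The upper bounds in Lemma~\ref{L:label} are necessary for this. Given any
definable labeling with property \eqref{E:morphism} and a set of worlds in $M$,
choose for each world a partial order forcing it to be the label. The label of an
extension by the product of these partial orders is an upper bound.

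It remains to match sets with objects. A set will stand for an object $d$ only if
it carries evidence that a world containing $d$ has been reached. Fix an object
$d_0$ in the domain of the root, and define
$$\nu(x)=\begin{cases}
d&\text{if $x$ is an ordered pair $\langle z,d\rangle$ with $d\in D_{\ell(A_z)}$,}\\
d_0&\text{otherwise.}
\end{cases}$$
Let $P^*(x_1,\ldots,x_n)$ be the formula asserting that
$P(\nu(x_1),\ldots,\nu(x_n))$ holds in $K$ at the world $w(V)$, where $V$ denotes
the universe in which the formula is evaluated. Its only parameters are $\Sigma$
and the parameter defining $M$, if there is one.

\begin{sublemma}\label{L:truth}
For each modal formula $\psi$, every $V$ and all $x_1,\ldots,x_n\in V$,
$$V\models\psi^*(x_1,\ldots,x_n)\quad\text{if and only if}\quad
(K,w(V))\models\psi(\nu(x_1),\ldots,\nu(x_n)).$$
In particular, $M\models\varphi^*$ for each $\varphi\in\Sigma$.
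\end{sublemma}

\begin{proof}
The value $\nu(x)$ is the same in every $V$ containing $x$. We claim that $\nu$
maps $V$ onto $D_{w(V)}$. If $z\in V$, then $A_z\subseteq A_V$, so
$\ell(A_z)\leq w(V)$ and $D_{\ell(A_z)}\subseteq D_{w(V)}$. Hence $\nu$ maps $V$
into $D_{w(V)}$. If $z$ is a sufficiently large rank-initial segment of $V$, then
$A_z=A_V$, and so $\nu(\langle z,d\rangle)=d$ for every $d\in D_{w(V)}$.

Now argue by induction on $\psi$, for all $V$ at once. The atomic case is the
definition of $P^*$, and the Boolean cases are immediate. The case of $\forall$
follows from the claim. Finally, $V\models(\nec\psi)^*(\vec x)$ if and only if
$\psi^*(\vec x)$ holds in every forcing extension $V'$ of $V$. Since $\nu(\vec x)$
is unchanged in $V'$, the induction hypothesis makes this equivalent to the truth
of $\psi(\nu(\vec x))$ at every $w(V')$. By \eqref{E:morphism}, that says exactly
that $\nec\psi(\nu(\vec x))$ is true at $w(V)$.
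\end{proof}

As usual, the talk of forcing extensions abbreviates statements about the forcing
relation, and Lemma~\ref{L:truth} is a scheme, with one theorem for each $\psi$.

\begin{proof}[Proof of Main Theorem~\ref{T:main}]
One inclusion is Theorem~\ref{T:sound}. For the other, let $\varphi$ be a
$\ZFC$-provable principle. Take $M=L$ and $\Sigma=\{\neg\varphi\}$ in the
construction above. The formulas $P^*$ then have no parameters. We declare them
false when the construction does not apply, that is, when $\Sigma$ is inconsistent
or the universe is not a forcing extension of $L$. By Lemma~\ref{L:truth},
$$\ZFC+V{=}L\ \vdash\ \text{``if $\QS\nvdash\varphi$, then $\neg\varphi^*$.''}$$
Since $\ZFC\vdash\varphi^*$, the theory $\ZFC+V{=}L$ proves that $\varphi$ is a
theorem of $\QS$. That is a $\Sigma_1$ sentence of arithmetic. It is absolute to
$L$, so $\ZFC$ proves it, and by $\Sigma_1$-soundness it is true.
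\end{proof}

The theorem of Hamkins and L\"owe is contained in this argument, under its original
hypothesis of consistency. A propositional formula outside $\mathsf{S4.2}$ has a
finite countermodel, so $\ZFC$ proves that it is not a theorem of $\QS$. With
quantifiers, consistency is not enough. Let $\mathrm{Ar}$ be the conjunction of the
finitely many axioms of $\mathrm{PA}^-$, the theory of nonnegative parts of
discretely ordered rings. We write it with predicate letters, replacing identity
by a binary letter that is asserted to be a congruence, and we write other
sentences of arithmetic in the same way.

\begin{observation}\label{O:optimal}
If every $\ZFC$-provable first-order principle of forcing is a theorem of $\QS$,
then $\ZFC$ is $\Sigma_1$-sound.
\end{observation}

\begin{proof}
Suppose that $\ZFC$ proves the $\Sigma_1$ sentence $\sigma$. Then it proves that
$\sigma$ holds in every set model of $\mathrm{Ar}$. By the reflection theorem, it
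proves $(\mathrm{Ar}\to\sigma)^*$ for each interpretation. So
$\QS\vdash\mathrm{Ar}\to\sigma$. Evaluating this in the one-world Kripke model
$\mathbb N$ shows that $\sigma$ is true.
\end{proof}

\section{The principles valid in a given model}\label{S:fixed}

In this section $W$ is a model of $\ZFC$ with standard natural numbers, so that it
is correct about provability in $\QS$. Lemma~\ref{L:truth} gives more than the Main
Theorem, since it realizes an entire theory at once in a single model.

\begin{theorem}\label{T:fixed}
If $W$ is absolutely definable, then the valid first-order principles of forcing
in $W$ are exactly the sentences provable in $\QS$. Moreover, for every consistent
set $\Sigma\in W$ of sentences there is an interpretation, with $\Sigma$ as a
parameter, under which all of $\Sigma$ is true in $W$.

If $W$ is merely a forcing extension of an absolutely definable model, then both
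statements hold for interpretations with parameters.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:sound} and Lemma~\ref{L:truth} with $M=W$. No parameter is
needed to define $\Sigma=\{\neg\varphi\}$. For the last statement, if $W=M_0[G]$
with $M_0$ absolutely definable, then $W$ is absolutely definable from $G$.
\end{proof}

The hypothesis of the last statement holds in every forcing extension of $L$. It
also holds whenever $W$ has an extendible cardinal. Indeed, Usuba proved that the
mantle is a model of $\ZFC$ that is invariant under forcing \cite{U1}, and that
the universe is a forcing extension of its mantle if there is an extendible
cardinal \cite{U2}.

Without parameters there can be further principles. The Maximality Principle
\cite{H} is the scheme $\pos\nec\psi\to\psi$ for sentences $\psi$ of set theory.
It holds after forcing over $L$ with $\Coll(\omega,\delta)$, provided that
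$L_\delta\prec L$. It makes $\mathsf{S5}$ valid for propositional formulas, but it
does not make quantified $\mathsf{S5}$ valid: the sentence
$\forall x(\pos\nec P(x)\to P(x))$ fails in every model when $P^*$ expresses
countability. The correct logic is
$$\QS^{\max}=\{\varphi\mid\varphi\text{ is a sentence and }\QS\vdash\pos\nec\varphi\}.$$

\begin{theorem}\label{T:mp}
Suppose that $W$ is a forcing extension of an absolutely definable model. Then
every first-order principle of forcing valid in $W$ belongs to $\QS^{\max}$. The
valid principles are exactly $\QS^{\max}$ if and only if $W$ satisfies the
Maximality Principle.
\end{theorem}

\begin{proof}
Let $W$ be a forcing extension of the absolutely definable model $M$, and suppose
$\varphi\notin\QS^{\max}$. Then $\nec\pos\neg\varphi$ is consistent. Take a
directed Kripke model of it, and pass to the part above a world where $\varphi$
fails. So $\Sigma=\{\neg\varphi,\nec\pos\neg\varphi\}$ is true at the root. In the
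model $K$ built from this one as in Lemma~\ref{L:chain}, every set of worlds has
an upper bound at which $\varphi$ fails.

We make two changes in the proof of Lemma~\ref{L:label}. First, we choose every
$u_i$ so that $\varphi$ fails there. Second, we fix a parity, even or odd, and
always make the default choice at indices of that parity. The lemma remains true,
since each pair is listed unboundedly often at indices of the other parity. Now
$\ell(A)$ is one of the $u_i$ unless $A$ has a largest element of the other parity.
So for at least one of the two choices of parity, $\varphi$ fails at
$w(W)=\ell(A_W)$. Both resulting interpretations are free of parameters, and by
Lemma~\ref{L:truth}, one of them makes $\varphi^*$ false in $W$.

If $\varphi\in\QS^{\max}$, then $W\models\pos\nec\varphi^*$ for each
interpretation, and the Maximality Principle gives $W\models\varphi^*$. Conversely,
$\mathsf{S4}$ proves $\pos\nec(\pos\nec p\to p)$, as one sees by cases on
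$\pos\nec p$. So $\pos\nec p\to p$ belongs to $\QS^{\max}$, and its validity is
the Maximality Principle.
\end{proof}

Our buttons refer to the cardinals of a ground model that stays definable after
arbitrarily large collapses, and we do not know how to avoid this.

\begin{question}
Does Theorem~\ref{T:mp} hold for every $W$? Are the principles valid with
parameters exactly the theorems of $\QS$ in every $W$?
\end{question}

\section{Quantifying over ordinals, and identity}\label{S:identity}

One may prefer quantifiers whose range is not changed by forcing. An
\emph{ordinal interpretation} is defined as before, except that all quantifiers of
the modal formula are restricted to the ordinals. In this section the modal
language also has an identity symbol, which always denotes true identity.

\begin{theorem}\label{T:ordinals}
Suppose that $\ZFC$ is $\Sigma_1$-sound. A modal sentence with identity is provable
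in $\ZFC$ under every ordinal interpretation if and only if it is true in every
directed Kripke model with a constant infinite domain.
\end{theorem}

\begin{proof}
Call such a Kripke model \emph{constant}. Viewed as two-sorted structures, the
constant models are the models of a recursive first-order theory. By G\"odel's
completeness theorem, the assertion that $\varphi$ is true in all of them is
provably equivalent to a $\Sigma_1$ sentence $\sigma$ of arithmetic.

Assume $V=L$, and suppose that $\varphi$ fails in a constant model. We may take it
to fail at the root. Build $K$ from this model as in Lemma~\ref{L:chain}, adding a
new object at each successor stage, which is possible because the domain is
infinite. There is then a definable bijection $\nu$ from the ordinals onto the
objects of $K$. Use this $\nu$ to define $P^*$. The induction in
Lemma~\ref{L:truth} goes through, now including identity, and gives
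$\neg\varphi^*$. So if $\ZFC$ proves $\varphi$ under every ordinal interpretation,
then it proves $\sigma$, and $\sigma$ is true.

Conversely, if $\sigma$ is true, then $\ZFC$ proves it. Fix an ordinal
interpretation and argue in $\ZFC$, assuming $\neg\varphi^*$. By reflection there
is a countable transitive model $N_0$ of $\neg\varphi^*$ and of a fragment of
$\ZFC$ large enough for the forcing arguments below. We construct a countable
family of generic extensions of $N_0$ in $\omega$ steps. After step $k$ we have
finitely many models, one of which, $N_k$, is a generic extension of all of them.

At the next step, a bookkeeping device gives us a model $N$ already constructed, a
subformula $\nec\psi$ of $\varphi$, and ordinals $\vec\xi$ with
$N\models\neg(\nec\psi)^*(\vec\xi)$. Choose $\mathbb Q\in N$ and a condition that
forces $\neg\psi^*(\vec\xi)$ over $N$. Let $H\subseteq\mathbb Q$ be $N_k$-generic
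and contain this condition. Add the models $N[H]$ and $N_{k+1}=N_k[H]$ to the
family. By the product lemma, $N_{k+1}$ is a generic extension of $N[H]$, so the
inductive requirement is maintained.

Order the resulting family by the relation of generic extension. Take the ordinals
of $N_0$ as the domain, and interpret each letter $P$ in each model by $P^*$. This
is a constant Kripke model. By induction on the subformulas $\psi$ of $\varphi$,
the truth of $\psi$ at a world $N$ agrees with the truth of $\psi^*$ in $N$. So
$\varphi$ fails at $N_0$, contradicting $\sigma$.
\end{proof}

These principles are thus recursively enumerable, and they include the Barcan
formula. They go beyond $\QS$ with the Barcan scheme, even for sentences without
identity, since that system is incomplete for its constant-domain Kripke frames
\cite{C}.

When the quantifiers range over all sets, identity brings in something that Kripke
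models do not see, namely the symmetry of forcing.

\begin{observation}
With quantifiers ranging over all sets, $\ZFC$ proves every interpretation of
$$\pos\exists x\,\exists y\,\bigl(x\neq y\wedge(R(x,y)\leftrightarrow R(y,x))\bigr).$$
This sentence is false in a one-world Kripke model consisting of an infinite linear
order.
\end{observation}

\begin{proof}
Add a Cohen real $c$. Let $x$ be the set of finite modifications of $c$, and let
$y$ be the set of finite modifications of its complement. Suppose that a condition
$p$ decides $R^*(x,y)$. The automorphism that flips every bit outside the domain of
$p$ fixes $p$ and exchanges the names for $x$ and $y$, up to forced equality. So
$p$ decides $R^*(y,x)$ in the same way.
\end{proof}

\begin{question}
Are the $\ZFC$-provable principles of forcing with identity, and with quantifiers
over all sets, recursively enumerable?
\end{question}

\section{Other classes of forcing notions}\label{S:classes}

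It might seem that the Main Theorem must follow from the propositional one for
some general reason. It does not, as we see by restricting the modalities to a
class of forcing notions. Consider first \emph{collapse forcing}, the class of
partial orders $\Coll(\omega,\theta)$ for ordinals $\theta\geq1$, where $\theta=1$
gives trivial forcing. Its provable propositional principles form the decidable
logic $\mathsf{S4.3}$ \cite{HLL}. Yet with quantifiers it behaves like provability.

\begin{theorem}
In a model of $\ZFC+V{=}L$ with standard natural numbers, the set of valid
first-order principles of collapse forcing is not arithmetical.
\end{theorem}

\begin{proof}
Let $<$ be the letter for the order in $\mathrm{Ar}$, let $P$ be a new letter, and
let $\beta$ be the sentence
$$\forall x\,\forall y\,\bigl(x<y\to\pos(\nec P(x)\wedge\neg\nec P(y))\bigr).$$
We show that a sentence $\sigma$ of arithmetic is true if and only if
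$\mathrm{Ar}\wedge\beta\to\sigma$ is valid. The theorem then follows from Tarski's
theorem.

Suppose that an interpretation makes $\mathrm{Ar}\wedge\beta$ true. Let $\rho(x)$
be the least $\theta$ such that $\Coll(\omega,\theta)$ forces $(\nec P)^*(x)$, or
$\infty$ if there is none. Every $\theta\geq\rho(x)$ has the same property, because
$\Coll(\omega,\theta)$ is equivalent to
$\Coll(\omega,\rho(x))\times\Coll(\omega,\theta)$. Since these partial orders are
weakly homogeneous, $\beta$ implies that $\rho(x)<\rho(y)$ whenever $x<^*y$. If
some element of the interpreted model of $\mathrm{Ar}$ were nonstandard, we could
take one with least $\rho$, and its predecessor would give a contradiction. So the
model is $\mathbb N$, modulo its congruence, and it satisfies $\sigma$ if and only
if $\sigma$ is true.

It remains to find one interpretation satisfying $\mathrm{Ar}\wedge\beta$. Let
$n(x)=x$ for $x\in\omega$ and $n(x)=0$ otherwise, and pull back the arithmetic of
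$\omega$ along $n$. Let $P^*(x)$ say that $\aleph^L_{n(x)+1}$ is countable. If
$n(x)<n(y)$, then $\Coll(\omega,\aleph^L_{n(x)+1})$ witnesses the corresponding
instance of $\beta$.
\end{proof}

For c.c.c.\ forcing, the axiom .2 fails in $L$ \cite{HL}, and the natural candidate
is $\mathsf{QS4}$, the system $\QS$ without .2. Here the quantifiers detect a
consequence of Martin's Axiom.

\begin{theorem}
The sentence $\pos\forall x\,(\pos\nec P(x)\to\nec\pos P(x))$ is a $\ZFC$-provable
principle of c.c.c.\ forcing, but it is not a theorem of $\mathsf{QS4}$.
\end{theorem}

\begin{proof}
Every model has a c.c.c.\ extension satisfying $\mathrm{MA}_{\aleph_1}$. There, the
product of two c.c.c.\ partial orders is c.c.c., so each remains c.c.c.\ after
forcing with the other. The product argument for .2 therefore applies, as noted in
\cite{HL}, and it does so for all values of $x$.

For the second claim, take $2^{<\omega}$ as a frame, and let $D_t$ be the set of
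initial segments of $t$. Let $P(s)$ hold at $t$ if $s\cat0$ is an initial segment
of $t$. This Kripke model satisfies $\mathsf{QS4}$. For every $t$, the formula
$\nec P(t)$ holds at $t\cat0$ and $\nec\neg P(t)$ holds at $t\cat1$. So the
universal statement fails at every world.
\end{proof}

\begin{question}
What are the $\ZFC$-provable first-order principles of c.c.c.\ forcing, and of
proper forcing? Are they recursively enumerable?
\end{question}

\end{document}
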